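\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\title[Finitary codings for the wired FK--Ising model]{Finitary codings for the wired FK--Ising model\\ at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harel and Spinka proved that the random-cluster model is a finitary factor of an i.i.d.\ process when its free and wired measures coincide, and that on amenable graphs this condition is necessary for the wired measure. We prove that for cluster weight $q=2$ no condition is needed: on every Cayley graph, and more generally on every unimodular transitive graph, the wired measure is a finitary factor of an i.i.d.\ process for every $p$. This includes the parameters at which the two measures differ, where only a low-temperature result was available for general graphs.

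The coding reveals the configuration in rounds, and a local rule suspends the revealing wherever the conditional measure is in danger of losing its long-range order. The rule can be local because, on a nonamenable graph, a small part of the Ising coupling can be exchanged for a magnetic field. We also complete the classification on amenable graphs, for all $q\ge1$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A random field on a graph is a finitary factor of an i.i.d.\ process if it can be computed from independent labels by a rule which respects the symmetries of the graph and which finds each output after reading finitely many labels. On $\Z^d$ this property detects phase transitions. Van den Berg and Steif~\cite{BS} proved that the plus state of the Ising model has it exactly when the Gibbs measure is unique. Harel and Spinka~\cite{HS} proved that the random-cluster model on a quasi-transitive graph has it when the free and wired measures agree. They also proved a converse for the wired measure on amenable graphs, and asked whether the converse survives without amenability.

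Both constructions use monotone coupling-from-the-past~\cite{PW}. One runs the Glauber dynamics from the largest and from the smallest configuration, and stops when the two runs agree at the site of interest. When the extreme measures differ, the runs converge to different limits. The upper run still expresses the wired measure as a factor of an i.i.d.\ process~\cite{HJL}, but the lower run no longer certifies the output. The underlying difficulty is that the wired measure treats all infinite clusters as one, and no finite part of a configuration shows that a cluster is infinite.

In this paper we overcome this difficulty for the FK--Ising model, that is, for $q=2$, throughout the supercritical phase. The outcome is a coding theorem with no assumption on the temperature or on the number of Gibbs measures.

\subsection{Definitions}
Every graph $G=(V,E)$ below is infinite, connected, locally finite and quasi-transitive, and $\Gamma$ is its full automorphism group. Let $Y=(Y_e)_{e\in E}$ be an i.i.d.\ process with values in a standard Borel space. A field $X=(X_e)_{e\in E}$ is a \emph{factor} of $Y$ if $X=\varphi(Y)$ for a measurable map $\varphi$ commuting with $\Gamma$. The factor is \emph{finitary} if each $X_e$ is determined by the restriction of $Y$ to a ball around $e$ whose radius is an almost surely finite stopping time. A measure is \emph{ffiid} if it is the law of a finitary factor of some i.i.d.\ process. The labels may equally be placed on the vertices~\cite[Section~3.2]{HS}.

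Let $\partial_EA$ be the set of edges with exactly one endpoint in $A$, and let $h$ be the infimum of $|\partial_EA|/|A|$ over finite non-empty $A\subset V$. The graph is \emph{amenable} if $h=0$. It is \emph{unimodular} if $\Gamma$ is a unimodular group, as is the case for Cayley graphs and for amenable graphs. We use unimodularity only through the mass-transport principle~\cite[Section~8.2]{LP}: there is a constant $C_G$ such that every $\Gamma$-invariant $F\colon V\times V\to[0,\infty]$ satisfies
\begin{equation}\label{eq:mtp}
\max_x\sum_vF(v,x)\le C_G\max_v\sum_xF(v,x).
\end{equation}

\subsection{The random-cluster model}
Fix $p\in[0,1]$ and $q\ge1$. On a finite subgraph, the random-cluster measure gives $\omega$ a weight proportional to $p^{o(\omega)}(1-p)^{c(\omega)}q^{k(\omega)}$. Here $o$ and $c$ count open and closed edges, and $k$ counts all clusters (free boundary conditions) or only those avoiding the boundary (wired boundary conditions). The infinite-volume limits are denoted by $\phi^0_{p,q}$ and $\phi^1_{p,q}$, and $p_c$ is the threshold for an infinite cluster under $\phi^1_{p,2}$. We refer to~\cite{Gri} for the standard facts that we use.

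\begin{theorem}\label{thm:main}
Let $G$ be a unimodular transitive graph, for instance a Cayley graph. Then $\phi^1_{p,2}$ is ffiid for every $p\in[0,1]$.
\end{theorem}

The new part of Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:nonamenable}
Let $G$ be a nonamenable unimodular quasi-transitive graph. Then $\phi^1_{p,2}$ is ffiid for every $p\ne p_c$.
\end{theorem}

On a regular tree, for example, $\phi^0_{p,2}\neq\phi^1_{p,2}$ for all $p\in(p_c,1)$. Thus, for $q=2$, the converse of Harel and Spinka fails on nonamenable unimodular transitive graphs at every parameter where it has any content. Duality yields a statement about the free measure as well.

\begin{corollary}\label{cor:planar}
On a regular tessellation of the hyperbolic plane, both $\phi^0_{p,2}$ and $\phi^1_{p,2}$ are ffiid for every $p\in[0,1]$.
\end{corollary}

For the free measure, the converse in~\cite[Theorem~2]{HS} is proved under a strengthening of amenability, and it is asked there whether amenability suffices. A short argument shows that it does.

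\begin{theorem}\label{thm:amenable}
Let $G$ be an amenable quasi-transitive graph, $p\in[0,1]$ and $q\ge1$. Then $\phi^0_{p,q}$ is ffiid if and only if $\phi^1_{p,q}$ is ffiid, if and only if $\phi^0_{p,q}=\phi^1_{p,q}$.
\end{theorem}

\subsection{Discussion}
The closest earlier result is due to Ray and Spinka~\cite{RS}, who proved that on a nonamenable graph the plus state of the Ising model is ffiid at very low temperature. Through the Edwards--Sokal coupling, this gives Theorem~\ref{thm:nonamenable} for $p$ close to $1$. Their argument needs the model to be a small perturbation of the all-plus configuration. To our knowledge, Theorem~\ref{thm:nonamenable} is the first result on general nonamenable graphs that goes beyond both this regime and the uniqueness regime of~\cite{HS}. Codings of related models which need not be finitary are studied in~\cite{HJL,ARS}.

Our coding reveals the edges a little at a time. Given what has been revealed, the configuration is again a wired FK--Ising model, now with inhomogeneous couplings. We call these couplings the environment. Gradual revealing of this kind underlies the field dynamics~\cite{CFYZ} and localization schemes~\cite{CE}, and a Gaussian version was used by Nam, Sly and Zhang~\cite{NSZ} to construct factors on trees. Three steps make it finitary here.

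First, in an ordered environment on a nonamenable graph, lowering the couplings slightly and adding a weak field can only decrease correlations. A field is a local effect, so order can be certified by inspecting bounded balls. This step uses Ginibre's inequality~\cite{Gin,Leb}, in the way that Lebowitz and Pfister~\cite{LePf} used it to bound the surface tension. Second, correlations depend continuously on an ordered environment, which lets us perform one round by coupling-from-the-past. Here we use an analyticity argument for weak boundary fields that we learned from~\cite{Sev}, where it is traced to~\cite{MMP}. Third, we refuse to reveal an edge if doing so could endanger a certificate, and we show that refusals are rare. Freezing dangerous variables is an idea from Beck's algorithm for the local lemma~\cite{Beck}.

We state plainly what is not proved. We do not treat $q\ne2$ or nonunimodular graphs in Theorem~\ref{thm:nonamenable}, and we give no bound on the coding radius. Our coding determines the state of each edge but does not certify which clusters are infinite. It therefore does not show that the plus state of the Ising model is ffiid at all temperatures.

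\subsection{Organization of the paper}
Section~\ref{sec:framework} defines environments and rounds and states two general propositions. Section~\ref{sec:proofs} derives the results above from them. Section~\ref{sec:ordered} contains the estimates on ordered environments. The two propositions are proved in Sections~\ref{sec:cftp} and~\ref{sec:censor}.

\subsection{Notation}
We write $\Delta$ for the maximal degree, $B_r(v)$ for the ball of radius $r$ around $v$, and $E(U)$ for the set of edges with both endpoints in $U$. For spins $\sigma\in\{\pm1\}^V$ we set $\sigma_A:=\prod_{x\in A}\sigma_x$; in particular $\sigma_e=\sigma_x\sigma_y$ for $e=\{x,y\}$. Covariances are written $\av{f;f'}$.

\section{Revealing a configuration in rounds}\label{sec:framework}

\subsection{Environments}
Fix $\beta\in(0,\infty)$ and let $p=1-e^{-2\beta}$. An \emph{environment} is an element $J$ of $([0,\beta]\cup\{\infty\})^E$. We use the convention $\infty-s=\infty$. Let $\phi_J$ be the wired measure with $q=2$ and edge parameters $1-e^{-2J_e}$. It is the decreasing limit of its finite-volume versions $\phi^\Lambda_J$, and it is stochastically increasing in $J$. The constant environment $J\equiv\beta$ gives $\phi^1_{p,2}$.

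For a finite $\Lambda\subset V$ and a field $g$, let $\av{\cdot}^\Lambda_{J,g}$ be the Ising measure with $\sigma=+1$ off $\Lambda$ and weights
\[
\exp\Big(\sum_eJ_e(\sigma_e-1)+\sum_{x\in\Lambda} g_x\sigma_x\Big).
\]
An infinite coupling forces $\sigma_e=1$. For $g\ge0$ the limit as $\Lambda\uparrow V$ is written $\av{\cdot}_{J,g}$, and we omit $g$ when it vanishes. The Edwards--Sokal coupling gives
\[
\av{\sigma_x}_J=\phi_J(x\lr\infty),\qquad \phi_J(\omega_e=1)=(1-e^{-2J_e})\frac{1+\av{\sigma_e}_J}2 .
\]
For $s,c>0$, the set of \emph{ordered} environments is
\[
\cK(s,c):=\big\{J:\ J_e\ge s\text{ for all }e,\quad \av{\sigma_x}_{J-s}\ge c\text{ for all }x\big\}.
\]
Raising couplings preserves membership in $\cK(s,c)$.

\subsection{Rounds}
Fix a \emph{level} $\kappa>0$. Call an edge \emph{live} if $\kappa<J_e<\infty$, and let $S$ be a set of live edges. Replace each $e\in S$ by two parallel edges, an upper copy with coupling $J_e-\kappa$ and a lower copy with coupling $\kappa$. If $e$ is declared open when at least one copy is open, the wired measure on this multigraph projects to $\phi_J$. Let $\nu_{J,S}$ be the law of the states $y\in\{0,1\}^S$ of the upper copies, and define
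\[
J^y_e:=\begin{cases}\infty&\text{if }e\in S,\ y_e=1,\\ \kappa&\text{if }e\in S,\ y_e=0,\\ J_e&\text{if }e\notin S.\end{cases}
\]
A \emph{round} replaces $J$ by $J^y$, where $y$ has law $\nu_{J,S}$. Its worst outcome is $J^{\zero}$. Note that
\begin{equation}\label{eq:marginal}
\nu_{J,S}(y_e=1)=\big(1-e^{-2(J_e-\kappa)}\big)\frac{1+\av{\sigma_e}_J}2 .
\end{equation}

\begin{lemma}\label{lem:mart}
We have $\phi_J=\int\phi_{J^y}\,\nu_{J,S}(dy)$. If $J\ge\kappa$ and $0\le r\le\kappa$, then every increasing event $A$ satisfies $\phi_{J-r}(A)\le\int\phi_{J^y-r}(A)\,\nu_{J,S}(dy)$.
\end{lemma}

\begin{proof}
In finite volume, conditioning on the upper copies gives $\phi^\Lambda_J(f)=\int\phi^\Lambda_{J^y}(f)\,\nu^\Lambda(dy)$. The measures $\nu^\Lambda$, extended by ones, decrease to $\nu=\nu_{J,S}$. Let $f$ be local and increasing. The integral is at least $\int\phi_{J^y}(f)\,d\nu$. For fixed $\Lambda_0\subset\Lambda$ it is at most $\int\phi^{\Lambda_0}_{J^y}(f)\,d\nu^\Lambda$, whose integrand is local. Letting $\Lambda\uparrow V$ and then $\Lambda_0\uparrow V$ proves the first claim.

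For the second, apply the first to $J-r$ at level $\kappa-r$. The upper copies have the same couplings as before and all other couplings are smaller, so their law is dominated by $\nu_{J,S}$. It remains to note that $\phi_{J^y-r}(A)$ is increasing in $y$.
\end{proof}

\subsection{The general results}
We start from $J\equiv\beta$ and perform a sequence of rounds. The label $Y_e$ consists of a Poisson process $\Pi_e$ of intensity $2$ on $[0,\beta]$ and an infinite supply of independent uniform variables. Each round uses a fresh batch of uniform variables, and it consults $\Pi_e$ only for $e\in S$ and only on the interval $(\kappa,J_e]$. The \emph{history} is the $\sigma$-algebra generated by everything consulted so far. Given the history, the restrictions $\Pi_e\cap[0,J_e]$, over the edges with $J_e<\infty$, are still independent Poisson processes.

In the next two propositions, $G$ is nonamenable, and the current environment $J$ is a finitary factor of $Y$ which is measurable with respect to the history.

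\begin{proposition}\label{prop:round}
Let $S$ be a set of live edges which is a finitary factor of $Y$ and is measurable with respect to the history. Suppose that $J^\zero\in\cK(s,c)$ almost surely, for some constants $s,c>0$. Then the round can be performed so that $y$ is a finitary factor of $Y$, its law given the history is $\nu_{J,S}$, and $y_e=1$ only if $\Pi_e$ meets $(\kappa,J_e]$.
\end{proposition}

We call such a round \emph{finitary}.

\begin{proposition}\label{prop:stage}
Suppose that $G$ is also unimodular and that $J\in\cK(s,c)$ almost surely. Let $\kappa\in(0,s]$ and $\varepsilon>0$. There exist $b>0$ and a finite sequence of finitary rounds at level $\kappa$, of deterministic length, whose outcome $J'$ satisfies
\[
J'\in\cK(\kappa/4,b)\quad\text{almost surely},\qquad \Pr(\kappa<J'_e<\infty)\le\varepsilon\quad\text{for all }e\in E .
\]
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

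\begin{proof}[Proof of Theorem~\ref{thm:nonamenable}]
For $p<p_c$ the free and wired measures agree and~\cite[Theorem~1]{HS} applies. The case $p=1$ is trivial. Let $p_c<p<1$, and choose $s_0\in(0,\beta)$ with $1-e^{-2(\beta-s_0)}>p_c$. By quasi-transitivity, $J^{(0)}\equiv\beta$ lies in $\cK(s_0,c_0)$ for some $c_0>0$.

Given $J^{(n-1)}\in\cK(s_{n-1},c_{n-1})$, apply Proposition~\ref{prop:stage} with $\kappa_n:=\min\{s_{n-1},2^{-n}\}$ and $\varepsilon:=2^{-n}$. This gives $J^{(n)}\in\cK(s_n,c_n)$ with $s_n=\kappa_n/4$ and some $c_n>0$. Define
\[
\omega_e:=\1\{J^{(n)}_e=\infty\text{ for some }n\}.
\]
By the Borel--Cantelli lemma, almost surely each edge has either $J^{(n)}_e=\infty$ for all large $n$ or $J^{(n)}_e\to0$. Since $\phi_J(\omega_e=1)$ equals $1$ if $J_e=\infty$ and is at most $2J_e$ otherwise, $\phi_{J^{(n)}}(f)\to f(\omega)$ almost surely for every local function $f$. By Lemma~\ref{lem:mart}, $\E\,\phi_{J^{(n)}}(f)=\phi^1_{p,2}(f)$ for all $n$. Hence $\omega$ has law $\phi^1_{p,2}$.

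Almost surely there is an $n$ for which either $J^{(n)}_e=\infty$ or $\Pi_e\cap[0,J^{(n)}_e]=\emptyset$. In the first case $\omega_e=1$. In the second case no later round can open $e$, so $\omega_e=0$. The process $\Pi_e$ is part of $Y_e$ and every $J^{(n)}$ is a finitary factor of $Y$, so $\omega$ is one as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On an amenable transitive graph, $\phi^0_{p,2}=\phi^1_{p,2}$ for all $p$ by a theorem of Raoufi~\cite{Rao}, and~\cite[Theorem~1]{HS} applies. On a nonamenable graph, Theorem~\ref{thm:nonamenable} covers $p\ne p_c$. Hutchcroft~\cite{Hut} proved that on a nonamenable unimodular transitive graph the Ising magnetization vanishes at the critical point. Thus $\phi^1_{p_c,2}$ has no infinite cluster, so it equals $\phi^0_{p_c,2}$, and~\cite[Theorem~1]{HS} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
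The tessellation and its dual are transitive and have the same automorphism group, which is discrete and hence unimodular. The free measure on one is the edge-by-edge complement of the wired measure on the other at the dual parameter~\cite{HJL2}. Apply Theorem~\ref{thm:main} to both graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
By~\cite[Theorems~1 and~2]{HS}, it remains to show that $\phi^0=\phi^0_{p,q}$ is not ffiid when it differs from $\phi^1=\phi^1_{p,q}$. We use the large deviation obstruction of Marton and Shields~\cite{MS,Ste}.

As $\phi^0$ is dominated by $\phi^1$, there is an orbit $O$ of edges on which their marginals satisfy $a_0<a_1$. Take finite sets $F_n$ whose vertex boundaries satisfy $|\partial F_n|=o(|F_n|)$. Then $O_n:=O\cap E(F_n)$ has size of order $|F_n|$. Let $A_n$ be the event that at least $\frac12(a_0+a_1)|O_n|$ edges of $O_n$ are open. Markov's inequality gives $\phi^1(A_n)\ge\frac12(a_1-a_0)$. The free and wired measures on $F_n$ differ by a factor of at most $q^{|\partial F_n|}$, so
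\[
\phi^0(A_n)\ge\phi^0_{F_n}(A_n)\ge q^{-|\partial F_n|}\phi^1_{F_n}(A_n)\ge q^{-|\partial F_n|}\phi^1(A_n)=e^{-o(|F_n|)}.
\]
Suppose that $\phi^0$ has a finitary coding with radii $R_e$. Choose $r$ so that $\Pr(R_e>r)\le\frac14(a_1-a_0)$ on $O$. The variables $\1\{\omega_e=1\text{ or }R_e>r\}$ dominate $\omega_e$, have mean at most $a_0+\frac14(a_1-a_0)$, and have a finite range of dependence. Splitting them into boundedly many independent families and applying Hoeffding's inequality shows that $\phi^0(A_n)$ is exponentially small in $|F_n|$, a contradiction.
\end{proof}

\section{Ordered environments}\label{sec:ordered}

From now on $h>0$. We use the following classical results; see~\cite{FV,Gin,GHS,LY}. They extend to infinite couplings by a limit or by contracting edges.

\begin{itemize}
\item \emph{Griffiths.} With non-negative fields, $\av{\sigma_A}\ge0$ and $\av{\sigma_A;\sigma_B}\ge0$. Hence $\av{\sigma_A}$ increases with the couplings and the fields.
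\item \emph{FKG.} With arbitrary fields, increasing functions are positively correlated.
\item \emph{GHS.} With non-negative fields, $\av{\sigma_v;\sigma_x}$ decreases when a field is increased. Equivalently, $\av{\sigma_v;\sigma_x\sigma_y}\le\av{\sigma_x}\av{\sigma_v;\sigma_y}+\av{\sigma_y}\av{\sigma_v;\sigma_x}$.
\item \emph{Lee--Yang.} The partition function does not vanish if all fields have positive real part.
\item \emph{Ginibre.} Let $\sigma$ and $\sigma'$ be independent samples of $\av\cdot=\av{\cdot}^\Lambda_{J,g}$ and $\av\cdot'=\av{\cdot}^\Lambda_{J,g'}$, where $|g'|\le g$. Then any product of factors $\sigma_A\pm\sigma'_A$ has non-negative mean.
\end{itemize}
Let $e=\{x,y\}$. Applying the last result to $(\sigma_x-\sigma'_x)(\sigma_y+\sigma'_y)$, and then exchanging $x$ and $y$, gives
\begin{equation}\label{eq:gin1}
\av{\sigma_e}-\av{\sigma_e}'\ge\big|\av{\sigma_x}\av{\sigma_y}'-\av{\sigma_x}'\av{\sigma_y}\big| .
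\end{equation}
With $g'=g$ and the additional factor $\sigma_A-\sigma'_A$, we obtain in the same way
\begin{equation}\label{eq:gin2}
\av{\sigma_A;\sigma_e}\ge\big|\av{\sigma_y}\av{\sigma_A;\sigma_x}-\av{\sigma_x}\av{\sigma_A;\sigma_y}\big| .
\end{equation}

\subsection{Exchanging couplings for a field}
Call $U\subset V$ \emph{expanding} if every finite $A\subset U$ is joined to $U\setminus A$ by at least $\frac h2|A|$ edges. The set $V$ is expanding. Integrating over level sets shows that, for expanding $U$ and finitely supported $u\ge0$,
\begin{equation}\label{eq:coarea}
\sum_{\{x,y\}\in E(U)}|u_x-u_y|\ge\frac h2\sum_{x\in U}u_x .
\end{equation}
For $U=V$ the same holds with $h$ in place of $h/2$.

\begin{lemma}\label{lem:trade}
Let $U$ be expanding, let $J\ge s$, and let $0\le\delta\le hc^2s/8$. Put $J':=J-s\1_{E(U)}$ and $g:=\delta\1_U$. If $\av{\sigma_x}_{J',g}\ge c$ for all $x\in V$, then
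\[
\av{\sigma_A}_J\ge\av{\sigma_A}_{J',g}\qquad\text{for every finite }A\subset V.
\]
\end{lemma}

\begin{proof}
Fix a finite $\Lambda$. For $t\in[0,1]$, let $\av\cdot$ be the measure in $\Lambda$ with couplings $J'+ts\1_{E(U)}$ and field $(1-t)g$, and write $m_x=\av{\sigma_x}$. At $t=0$ all $m_x$ are at least $c$.

Consider a time at which all $m_x$ are at least $c/2$. The function $u_x:=\av{\sigma_A;\sigma_x}/m_x$ is non-negative and vanishes off $\Lambda$. By~\eqref{eq:gin2}, $\av{\sigma_A;\sigma_e}\ge m_xm_y|u_x-u_y|$ for $e=\{x,y\}$. Together with~\eqref{eq:coarea} and $m_x\le1$, this gives
\[
\frac d{dt}\av{\sigma_A}=s\sum_{e\in E(U)}\av{\sigma_A;\sigma_e}-\delta\sum_{x\in U}m_xu_x\ge\Big(\frac{hc^2s}8-\delta\Big)\sum_{x\in U}u_x\ge0 .
\]
Edges with infinite coupling cause no difficulty, since for them $\av{\sigma_A;\sigma_e}=0$ and $u_x=u_y$.

Taking $A=\{x\}$ shows that no $m_x$ decreases as long as all of them are at least $c/2$. By continuity they stay at least $c$ on $[0,1]$. So the derivative is non-negative for all $t$ and all $A$. Now let $\Lambda\uparrow V$.
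\end{proof}

\subsection{Continuity}
The next lemma says that an ordered environment cannot influence an edge from far away.

\begin{lemma}\label{lem:cont}
Let $J,J_1,J_2,\dots\in\cK(s,c)$, and suppose that every edge has the same coupling in $J_n$ and in $J$ for all large $n$. Then $\av{\sigma_e}_{J_n}\to\av{\sigma_e}_J$ for every $e$.
\end{lemma}

\begin{proof}
For every finite $\Lambda$ and all large $n$ we have $\av{\sigma_e}_{J_n}\le\av{\sigma_e}^\Lambda_J$. This gives the upper bound.

For the lower bound we use finite sets $\Lambda$ whose complement $U$ is expanding. Every finite $\Lambda_0$ lies in such a set. Indeed, the function $|\partial_E\Lambda|-\frac h2|\Lambda|$ is at least $\frac h2|\Lambda|$, so it attains its minimum over finite $\Lambda\supset\Lambda_0$. Comparing a minimizer $\Lambda$ with $\Lambda\cup A$ shows that $U$ is expanding.

Fix such a $\Lambda$ containing $e$. Set to zero all finite couplings of $J$ in $E(U)$, and put a field $z>0$ on $U$. The infinite couplings glue $U$ into components. A component $C$ acts as one spin with field $z|C|$, and is frozen to $+1$ if it is infinite. Only finitely many components are adjacent to $\Lambda$, so we obtain a finite Ising model, which we denote by $[\,\cdot\,]_{\Lambda,z}$. It is the limit of finite-volume models under both free and plus boundary conditions.

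Let $\delta=hc^2s/8$. By Griffiths' inequalities, every environment in $\cK(s,c)$ satisfies the hypothesis of Lemma~\ref{lem:trade}. Apply that lemma to $J_n$. Then delete the finite couplings in $E(U)$, as well as everything outside a large ball on which $J_n=J$. We obtain
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\av{\sigma_e}_{J_n}\ge[\sigma_e]_{\Lambda,\delta}.
\end{equation}
It remains to show that the right-hand side tends to $\av{\sigma_e}_J$ as $\Lambda\uparrow V$.

We first treat one spin. For every $z>0$ we have $[\sigma_x]_{\Lambda,z}\le\av{\sigma_x}^\Lambda_J$. If $z\ge\beta\Delta$, then also $[\sigma_x]_{\Lambda,z}\ge\av{\sigma_x}_J$. To see this, replace $J_{uv}\sigma_u\sigma_v$ by $J_{uv}(\sigma_u+\sigma_v)$ for each finite coupling in $E(U)$. The difference of the two terms is an increasing function, so by FKG the magnetization goes up, and the resulting fields are at most $\beta\Delta$. Therefore
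\begin{equation}\label{eq:largez}
[\sigma_x]_{\Lambda,z}\to\av{\sigma_x}_J\quad\text{as }\Lambda\uparrow V,\qquad\text{for every }z\ge\beta\Delta .
\end{equation}

Let $r_\Lambda(z)$ be the ratio of the weights of $\sigma_x=-1$ and $\sigma_x=+1$ in this model. We claim that $r_\Lambda$ extends analytically to $\operatorname{Re}z>0$ with $|r_\Lambda|\le1$. This is trivial if $\sigma_x$ is frozen. Otherwise add a field $\eta>0$ to every spin, and call the two weights $Z_-$ and $Z_+$. By the Lee--Yang theorem, $Z_+\neq0$ and $e^wZ_++e^{-w}Z_-\ne0$ whenever $\operatorname{Re}w\ge0$. Thus $|Z_-/Z_+|<1$, and the claim follows from Montel's theorem as $\eta\downarrow0$.

By~\eqref{eq:largez}, $r_\Lambda$ converges to a constant on a half-line. By Vitali's theorem it converges to the same constant on the whole half-plane. Hence~\eqref{eq:largez} also holds at $z=\delta$.

Finally, by FKG, the spins in $\Lambda$ under $[\,\cdot\,]_{\Lambda,\delta}$ are dominated by those under $\av\cdot^\Lambda_J$. A monotone coupling gives
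\[
\big|\av{\sigma_e}^\Lambda_J-[\sigma_e]_{\Lambda,\delta}\big|\le\sum_{x\in e}\big(\av{\sigma_x}^\Lambda_J-[\sigma_x]_{\Lambda,\delta}\big)\longrightarrow0 .
\]
With~\eqref{eq:liminf}, this completes the proof.
\end{proof}

\subsection{Large sets are connected to infinity}

\begin{lemma}\label{lem:ld}
If $J\in\cK(s,c)$, then $\phi_{J-s/2}(T\nlr\infty)\le e^{-\gamma|T|}$ for every finite $T\subset V$, where $\gamma:=hc^4s/32$.
\end{lemma}

\begin{proof}
Fix a finite $\Lambda\supset T$ and let $a:=hc^3s/16$. For $t\in[0,s/2]$, consider the two models in $\Lambda$ with couplings $J-s+t$ and fields $\pm a\1_T$. Let $Z^\pm$ be their partition functions and $m^\pm_x$ their magnetizations. We have $m^+_x\ge c$ and $m^-_x\le m^+_x$. The function $u:=1-m^-/m^+$ vanishes off $\Lambda$ and satisfies $u\ge m^+-m^-\ge0$. By~\eqref{eq:gin1} and~\eqref{eq:coarea},
\[
\frac d{dt}\log\frac{Z^+}{Z^-}\ge c^2\sum_{\{x,y\}\in E}|u_x-u_y|\ge hc^2\sum_{x\in T}(m^+_x-m^-_x).
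\]
Since $|\log(Z^+/Z^-)|\le2a|T|$, the derivative is at most $8a|T|/s$ for some $t$. For this $t$ we get $\sum_{x\in T}m^-_x\ge c|T|/2$.

Put $\Sigma:=\sum_{x\in T}\sigma_x$. The function $w\mapsto\log\av{e^{-w\Sigma}}^\Lambda_{J-s+t}$ is convex, vanishes at $0$, and has derivative $-\sum_{x\in T}m^-_x$ at $w=a$. Hence
\[
\av{e^{-a\Sigma}}^\Lambda_{J-s+t}\le e^{-ac|T|/2}=e^{-\gamma|T|}.
\]
In the Edwards--Sokal coupling, given a configuration in which $T$ is not connected to $V\setminus\Lambda$, the variable $\Sigma$ is symmetric, so $e^{-a\Sigma}$ has conditional mean at least $1$. Thus $\phi^\Lambda_{J-s+t}(T\nlr V\setminus\Lambda)\le e^{-\gamma|T|}$. By monotonicity this remains true with $t=s/2$, and we let $\Lambda\uparrow V$.
\end{proof}

\subsection{A ball with a field}

\begin{lemma}\label{lem:ball}
Let $\av\cdot$ be the Ising measure on $B_R(v)$ with free boundary conditions, couplings $J$ and a constant field $\delta>0$. Then
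\[
\sum_{e\in E(B_R(v))}\av{\sigma_v;\sigma_e}\le\frac\Delta\delta,\qquad\av{\sigma_v}\ge\av{\sigma_v}_J-\frac1{\delta R}.
\]
\end{lemma}

\begin{proof}
By GHS, $\av{\sigma_v}$ is a concave function of $\delta\ge0$ with values in $[0,1]$. Therefore $\sum_x\av{\sigma_v;\sigma_x}\le1/\delta$. The first bound follows from $\av{\sigma_v;\sigma_x\sigma_y}\le\av{\sigma_v;\sigma_x}+\av{\sigma_v;\sigma_y}$.

For the second, choose $1\le k\le R$ such that the sphere of radius $k$ contributes at most $1/(\delta R)$ to $\sum_x\av{\sigma_v;\sigma_x}$. Fix its spins to $+1$ one at a time. Fixing $\sigma_x$ raises the mean of $\sigma_v$ by at most their current covariance, which by GHS is at most $\av{\sigma_v;\sigma_x}$. At the end the mean of $\sigma_v$ equals $\av{\sigma_v}^{B_{k-1}(v)}_{J,\delta}\ge\av{\sigma_v}_J$.
\end{proof}

\section{Performing a round via coupling-from-the-past}\label{sec:cftp}

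We apply coupling-from-the-past to the upper copies only. The point is that the worst boundary condition for these variables is $J^\zero$, which is still ordered.

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Condition on the history. For $y\in\{0,1\}^S$ and $e\in S$, let $J^{y,e}$ be equal to $J_e$ at $e$ and to $J^y$ elsewhere. Every environment in this proof is at least $J^\zero$, and so lies in $\cK(s,c)$.

Give each edge a Poisson clock of rate one on the time interval $(-\infty,0]$. Each ring at $e\in S$ carries a uniform variable $U$ and a coin with success probability $1-e^{-2(J_e-\kappa)}$. For the last ring at $e$ before time $0$, the coin is the event that $\Pi_e$ meets $(\kappa,J_e]$. All other variables are fresh. At a ring, set $y_e=1$ if the coin succeeds and
\begin{equation}\label{eq:update}
U<\tfrac12\big(1+\av{\sigma_e}_{J^{y,e}}\big),
\end{equation}
and set $y_e=0$ otherwise. By Griffiths' inequalities this update is increasing in $y$.

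Let $F\subset S$ be finite, $T>0$ and $i\in\{0,1\}$. Start from $y\equiv i$ at time $-T$, update only the edges of $F$, and call the state at time $0$ $y^{F,T,i}$. Let $J^{F,i}$ be the environment in which the edges of $S\setminus F$ have been given the outcome $i$. By~\eqref{eq:marginal}, this chain is the heat-bath dynamics of $\nu_{J^{F,i},F}$. It is irreducible, so the law of $y^{F,T,i}$ on $F$ converges to that measure as $T\to\infty$.

By monotonicity, $y^{F,T,0}$ increases and $y^{F,T,1}$ decreases with $F$ and $T$. Their limits satisfy $y^0\le y^1$. By~\eqref{eq:marginal} and Lemma~\ref{lem:cont},
\[
\Pr(y^0_e\ne y^1_e)\le\lim_{F\uparrow S}\tfrac12\big(\av{\sigma_e}_{J^{F,1}}-\av{\sigma_e}_{J^{F,0}}\big)=0 .
\]
We take $y:=y^1$. Since $J^{F,0}\le J\le J^{F,1}$, the marginal of $\nu_{J,S}$ on $F$ lies stochastically between $\nu_{J^{F,0},F}$ and $\nu_{J^{F,1},F}$. Hence $y$ has law $\nu_{J,S}$. The construction commutes with $\Gamma$, and $y_e=1$ requires the last coin at $e$ to succeed.

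To see that $y$ is finitary, fix $e$. Almost surely $y^{F,T,0}_e=y^{F,T,1}_e$ for some finite $F$ and $T$. These two runs involve finitely many comparisons~\eqref{eq:update}, and almost surely none is a tie. By Lemma~\ref{lem:cont}, there is a ball such that all these comparisons have the same results for every pair $(\tilde J,\tilde S)$ which agrees with $(J,S)$ on the ball and satisfies $\tilde J^\zero\in\cK(s,c)$. For every such pair, the output at $e$ lies between the same two runs. Thus $y_e$ is determined by $J$, $S$ and the new randomness in a finite ball. As $J$ and $S$ are finitary factors of $Y$, so is $y$.
\end{proof}

\section{Keeping the environment ordered}\label{sec:censor}

In this section we prove Proposition~\ref{prop:stage}. We attach to each vertex $v$ a local quantity $M_v$, whose lower bound certifies order, and we never reveal an edge that could push $M_v$ below a threshold. The simplest rule would freeze every edge on which $M_v$ depends as soon as $M_v$ is small. This freezes too much, because the relevant ball is very large. We therefore freeze the few influential edges first, and the whole ball only if $M_v$ keeps falling.

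\subsection{Parameters}
Fix $L$ with $e^{-L/2}\le\varepsilon/2$. Let $t$ be a large integer and define, in this order,
\begin{gather*}
\ell:=\frac{1-e^{-\kappa}}2,\qquad\alpha:=\frac{\tanh^t(\kappa/2)}{2\Delta^{t+1}},\qquad b:=\frac{\ell\alpha}6,\qquad\delta:=\frac{hb^2\kappa}{32},\\
R:=\Big\lceil\frac2{\alpha\delta}\Big\rceil,\qquad H:=\frac{e^{2\beta}\Delta}\delta,\qquad\lambda:=\frac{R^2}b,\qquad\tau:=\frac1{\lambda^2H}.
\end{gather*}
Constants $C$ below do not depend on $t$. For large $t$ we have $\alpha\le c$, $\lambda\tau\le1$ and $1/b\le1/\delta\le R$, and therefore
\begin{equation}\label{eq:sizes}
H/\tau=\lambda^2H^2\le CR^8,\qquad R\le e^{Ct},\qquad R\to\infty\ \text{ as }t\to\infty .
\end{equation}

\subsection{The certificate}
Let $J\ge\kappa$. Write $\av\cdot^v$ for the Ising measure on $B_R(v)$ with free boundary conditions, couplings $J-\kappa/2$ and field $\delta$, and set
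\[
M_v=M_v(J):=\av{\sigma_v}^v .
\]
Call $J$ \emph{safe} if $J\ge\kappa$ and $M_v\ge b$ for all $v$. In that case $\av{\sigma_v}_{J-\kappa/2,\delta}\ge b$ for all $v$ by Griffiths' inequalities. Lemma~\ref{lem:trade}, applied to $J-\kappa/4$ with $U=V$ and with $(\kappa/4,b)$ in place of $(s,c)$, then gives
\begin{equation}\label{eq:safe}
J\in\cK(\kappa/4,b),\qquad\av{\sigma_e}_J\ge\av{\sigma_e}^v\quad\text{for all }v\text{ and }e\in E(B_R(v)).
\end{equation}
By Lemma~\ref{lem:ball}, in any environment $J\ge\kappa$,
\begin{equation}\label{eq:Mlower}
M_v\ge\av{\sigma_v}_{J-\kappa/2}-\alpha/2 .
\end{equation}
In particular, the initial environment has $M_v\ge\alpha/2\ge3b$ for all $v$, and is safe.

Let $e\in E(B_R(v))$ be live. Write $M^\infty$ and $M^\kappa$ for the values of $M_v$ when $J_e$ is replaced by $\infty$ and by $\kappa$, and put $I_{v,e}:=M^\infty-M^\kappa\ge0$. The identity $e^{a(\sigma_e-1)}=e^{-2a}+(1-e^{-2a})\1\{\sigma_e=1\}$, with $a=J_e-\kappa$, gives
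\begin{equation}\label{eq:split}
M_v=\pi M^\infty+(1-\pi)M^\kappa,\qquad\pi:=\big(1-e^{-2(J_e-\kappa)}\big)\frac{1+\av{\sigma_e}^v}2 .
\end{equation}
We have $1-\pi\ge e^{-2\beta}$ and $(1-\pi)I_{v,e}=M^\infty-M_v\le\av{\sigma_v;\sigma_e}^v$. So Lemma~\ref{lem:ball} yields
\begin{equation}\label{eq:infl}
\sum_eI_{v,e}\le H .
\end{equation}
The same identity with $a=\kappa/2$ writes $M^\kappa$ as an average of $M^\infty$ and a non-negative number, in which $M^\infty$ has weight at least $\ell$. Hence $M^\kappa\ge\ell M_v$, and
\begin{equation}\label{eq:ratio}
M_v\ge\alpha/2\quad\Longrightarrow\quad M^\kappa\ge3b .
\end{equation}

\subsection{The rule}
Say that $v$ \emph{blocks} a live edge $e\in E(B_R(v))$ if
\[
\text{(i)}\ \ M_v<\alpha/2\ \text{ and }\ I_{v,e}>\tau,\qquad\text{or}\qquad\text{(ii)}\ \ M_v<b+\tau .
\]
If $v$ does not block $e$, then $M^\kappa\ge b$. This follows from~\eqref{eq:ratio} when $M_v\ge\alpha/2$, and from $M^\kappa\ge M_v-\tau$ otherwise.

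Let $N$ bound the number of edges within distance $2R$ of a given edge, and put $\rho:=1/(2N)$. We perform $n:=\lceil L/\rho\rceil$ rounds. In each round, mark the edges independently with probability $\rho$, and \emph{select} a marked edge if no other edge within distance $2R$ of it is marked. An edge is selected with probability between $\rho/2$ and $\rho$. Let $S$ consist of the selected live edges that no vertex blocks.

Each ball $B_R(v)$ contains at most one edge of $S$. So if $J$ is safe, then $J^\zero$ is safe, and so is every outcome of the round. By~\eqref{eq:safe} and Proposition~\ref{prop:round}, all the rounds can be made finitary, and the final environment $J'$ lies in $\cK(\kappa/4,b)$.

Write $J_k$ for the environment after $k$ rounds; its law is $\Gamma$-invariant. An edge which is live at the end was either never selected, or was blocked in a round in which it was selected. The selection is independent of the current environment, and $n\rho\le L+1$. Therefore
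\begin{equation}\label{eq:live}
\Pr(\kappa<J'_e<\infty)\le e^{-L/2}+(L+1)\max_{k\le n}\Pr(e\text{ is blocked in }J_k).
\end{equation}
It remains to show that blocking is rare.

\subsection{Blocking is rare}

\begin{lemma}\label{lem:first}
For all $v$ and $k\le n$, we have $\Pr(M_v(J_k)<\alpha/2)\le2e^{-\gamma|B_t(v)|}$, with $\gamma$ as in Lemma~\ref{lem:ld}.
\end{lemma}

\begin{proof}
Let $T=B_t(v)$ and $Q_k:=\phi_{J_k-\kappa/2}(T\nlr\infty)$. By Lemma~\ref{lem:mart}, $\E Q_k\le\E Q_0$. Since $\kappa\le s$, Lemma~\ref{lem:ld} gives $Q_0\le e^{-\gamma|T|}$. So $\Pr(Q_k>1/2)\le2e^{-\gamma|T|}$.

Suppose that $Q_k\le1/2$, and write $\av\cdot=\av\cdot_{J_k-\kappa/2}$. Some $u\in T$ has $\av{\sigma_u}\ge1/(2|T|)$. All couplings are at least $\kappa/2$, so Griffiths' inequalities give
\[
\av{\sigma_v}\ge\av{\sigma_v\sigma_u}\av{\sigma_u}\ge\frac{\tanh^t(\kappa/2)}{2|T|}\ge\alpha .
\]
By~\eqref{eq:Mlower}, $M_v(J_k)\ge\alpha/2$.
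\end{proof}

\begin{lemma}\label{lem:second}
For all $v$ and $k\le n$, we have $\Pr(M_v(J_k)<b+\tau)\le CR^8e^{-2R^2}$.
\end{lemma}

\begin{proof}
Let $\Phi_k:=\exp(-\lambda(M_v(J_k)-b))$. As $M_v(J_0)\ge3b$, we have $\Phi_0\le e^{-2R^2}$. Condition on the history up to $J_k$, and suppose that the next round reveals $e\in E(B_R(v))$. For each $e$ this has probability at most $\rho$, and if no such edge is revealed then $\Phi_{k+1}=\Phi_k$.

Suppose first that $I_{v,e}\le\tau$. By~\eqref{eq:marginal} and~\eqref{eq:safe}, the outcome $y_e=1$ has probability at least the number $\pi$ in~\eqref{eq:split}. Lowering this probability to $\pi$ can only increase the mean of $\Phi_{k+1}$, and it makes the increment of $M_v$ a centered variable with range $I_{v,e}$. By Hoeffding's lemma and $\lambda\tau\le1$, the conditional mean of $\Phi_{k+1}$ is at most
\[
\Phi_k\,e^{\lambda^2I_{v,e}^2/8}\le\Phi_k\,(1+\lambda^2\tau I_{v,e}).
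\]

Suppose next that $I_{v,e}>\tau$. Since $v$ does not block $e$, we have $M_v\ge\alpha/2$, so~\eqref{eq:ratio} gives $\Phi_{k+1}\le e^{-2R^2}$. By~\eqref{eq:infl} there are at most $H/\tau$ such edges.

Summing over $e$, and using~\eqref{eq:infl} and $\lambda^2\tau H=1$, we obtain
\[
\E\Phi_{k+1}\le(1+\rho)\,\E\Phi_k+\rho\,\frac H\tau\,e^{-2R^2}.
\]
As $n\rho\le L+1$, it follows from~\eqref{eq:sizes} that $\E\Phi_k\le CR^8e^{-2R^2}$ for all $k\le n$. Finally, $M_v(J_k)<b+\tau$ implies $\Phi_k>e^{-\lambda\tau}\ge e^{-1}$, and we apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
A vertex blocks at most $H/\tau$ edges under condition (i), and at most $\Delta^{R+2}$ edges under condition (ii). By Lemmas~\ref{lem:first} and~\ref{lem:second} and by~\eqref{eq:sizes}, the expected number of edges that $v$ blocks in $J_k$ is at most
\[
Ce^{Ct}e^{-\gamma|B_t(v)|}+CR^8\Delta^{R+2}e^{-2R^2}.
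\]
Nonamenability gives $|B_t(v)|\ge(1+h/\Delta)^t$. So this bound tends to zero as $t\to\infty$, uniformly in $v$ and $k$.

Apply~\eqref{eq:mtp} to the function $F(v,x):=\sum_{e\ni x}\Pr(v\text{ blocks }e\text{ in }J_k)$. It shows that $\Pr(e\text{ is blocked in }J_k)$ tends to zero as well, uniformly in $e$ and $k$. For large $t$, the right-hand side of~\eqref{eq:live} is therefore at most $\varepsilon$.
\end{proof}

\end{document}
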